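# Torsors as fibres of isogenies: a short proof of Gillibert's theorem, without semistability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillibert proved that if a finite flat group scheme $G$ lies in a Néron model that is semistable at the primes dividing the order of $G$, then all $G$-torsors are fibres of a single isogeny. We give a short proof from the Néron mapping property, which also removes the semistability hypothesis. We then turn to his application, the non-vanishing of the class-invariant homomorphism on torsion points. Its published proof rests on a false lemma. We correct the statement, and we prove non-vanishing for every odd prime without any hypothesis on ranks.

## 1. Introduction

Let $K$ be a number field and $S=\operatorname{Spec}R$, where $R$ is a Dedekind ring of finite type over $\mathbb Z$ with fraction field $K$. Group schemes are commutative. Torsors, quotients and cohomology are fppf, and products are over $S$. The Néron models of abelian varieties $A,X$ are written $\mathcal A,\mathcal X$.

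For a finite flat subgroup $G\subset\mathcal A$, put $B=\mathcal A/G$. The coboundary
$$\Delta:B(S)\longrightarrow H^1(S,G)$$
sends a section to its fibre in $\mathcal A$.

### The main theorem

Gillibert's main theorem [G, Théorème 1.1] is the following statement under the extra hypothesis that $X$ is semistable at the primes dividing the order of $G$.

**Theorem A.** *Let $G$ be a finite flat subgroup of the Néron model $\mathcal X$ of an abelian variety $X/K$. There is an abelian variety $A/K$ whose Néron model contains $\mathcal X$, and hence $G$, as a closed subgroup, and for which $\Delta:B(S)\to H^1(S,G)$ is surjective.*

The only earlier proof I know is Gillibert's. It kills cohomology classes by Weil restriction, as Agashe and Stein [AS] had done over fields. It splits the $G$-torsors over a finite cover $h:S'\to S$, which in general must ramify. It then needs:

- the theorem on ramified base change of semistable Néron models, and a separate argument at the remaining primes;
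- Weil restriction along $h$, and its compatibility with Néron models and closed immersions;
- the vanishing of $R^1h_*$, to compute the cohomology of that restriction.

The proof in §2 needs none of these and uses nothing in their place. The new point is that the $G$-torsors need not be split at all. It is enough to split the $\mathcal X$-torsors they induce. These are smooth, so an étale cover splits them, and the rest is formal.

### The application to class invariants

Take $S=\operatorname{Spec}\mathcal O_K$ and $G=\mu_p$. Kummer theory gives
$$H^1(S,\mu_p)=\{a\in K^\times:(a)=\mathfrak a^p\text{ for some fractional ideal }\mathfrak a\}/K^{\times p}.$$
Up to a sign convention, the class-invariant homomorphism $\psi:B(S)\to\operatorname{Pic}(S)[p]$ is $\Delta$ followed by the surjection $a\mapsto[\mathfrak a]$. Pappas [P] found torsion points with non-zero class invariant over function fields. Over number fields, [CGJ] gives such points of infinite order on hyperelliptic Jacobians.

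For torsion points over number fields, [G, Théorème 1.2] assumes:

1. $p$ is an odd prime.
2. $K$ is imaginary quadratic, $\operatorname{Pic}(S)[p]\ne0$, and $K$ is unramified at $3$ if $p=3$.
3. $\operatorname{Pic}(S)[p]$ capitulates in a finite extension $K'/K$.
4. $E/K'$ is an elliptic curve with good reduction above $p$, and $E(K')$ is finite and contains a point of order $p$.

It asserts that there is an $A/K$ of dimension $[K':K]$, with $\mu_p\subset\mathcal A$, such that $B(S)$ is torsion and $\psi$ is surjective.

The proof of this assertion is incorrect. In §4 we show that $\psi$ vanishes on all torsion points in both examples of [G]. I do not prove the assertion as printed, and I do not know whether it is true. Two results replace it. The first keeps the whole conclusion and corrects the hypotheses.

**Theorem B.** *Let $K'/K$ be an extension of number fields, $S=\operatorname{Spec}\mathcal O_K$, and $p$ a prime. Suppose that:*

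- *every class in $\operatorname{Pic}(S)[p]$ contains an ideal $\mathfrak a$ with $\mathfrak a^p=(a)$ and $a\in K^\times\cap K'^{\times p}$;*
- *$E/K'$ is an elliptic curve with good reduction above $p$, having a $K'$-point of order $p$ with non-zero reduction at every prime above $p$.*

*Then there is an $A/K$ of dimension $[K':K]$, with $\mu_p\subset\mathcal A$, such that $\psi$ maps $B(S)[p]$ onto $\operatorname{Pic}(S)[p]$. If $E(K')$ is finite, so is $B(S)$.*

The second gives non-vanishing with no auxiliary field or elliptic curve.

**Theorem C.** *Let $K$ be any number field, $S=\operatorname{Spec}\mathcal O_K$, and $p$ an odd prime. Suppose $\operatorname{Pic}(S)[p]$ has order $p^r>1$. There is an $A/K$ of dimension $r(p-1)/2$, with $\mu_p\subset\mathcal A$, such that $\psi$ maps $B(S)[p]$ onto $\operatorname{Pic}(S)[p]$.*

## 2. Proof of Theorem A

We use four standard facts, on which the original proof also relies.

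**(a)** The Néron model $\mathcal X$ is a smooth separated group scheme of finite type, and $\mathcal X(Y)=X(Y_K)$ for every smooth $S$-scheme $Y$ [BLR, 1.2 and 1.4/3].

**(b)** If $L$ is a finite étale $K$-algebra, the functor $Y\mapsto X(Y\otimes_KL)$ on $K$-schemes is represented by an abelian variety $\operatorname{Res}_{L/K}X_L$ [BLR, 7.6]. Over $\overline K$ it is a power of $X$.

**(c)** An $\mathcal X$-torsor is a smooth $S$-scheme [Mi, III.4.2–4.3]. It therefore has a section over some surjective étale $S$-scheme [EGA, 17.16.3].

**(d)** $H^1(S,G)$ is finite. Indeed, a $G$-torsor is finite over $S$, so it is trivial if it has a $K$-point. Thus $H^1(S,G)$ embeds in the group of classes in $H^1(K,G)$ unramified outside a fixed finite set, which is finite by Hermite–Minkowski.

We also note that, for $G\subset\mathcal A$ and a $G$-torsor $T$,
$$\text{a }G\text{-equivariant map }T\to\mathcal A\text{ induces }b\in B(S)\text{ with }\Delta(b)=[T].\tag{1}$$
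Here $b$ is the map $S=T/G\to\mathcal A/G$. The map from $T$ to the fibre over $b$ is a morphism of torsors, hence an isomorphism.

**Step 1: construction of $A$.** By (d), there are finitely many $G$-torsors $T_1,\dots,T_m$ up to isomorphism. Let $P_j=T_j\times^G\mathcal X$ be the induced $\mathcal X$-torsor. It comes with a $G$-equivariant map $T_j\to P_j$.

By (c), there is a surjective étale $U\to S$ with sections $s_j\in P_j(U)$ for all $j$. Since $S$ is quasi-compact, we may take $U$ affine. It need not be connected or finite over $S$. Write $U_K=\operatorname{Spec}L$ and put
$$A=\operatorname{Res}_{L/K}X_L .$$
If $Y$ is smooth over $S$, so is $Y\times U$. Hence (a) and (b) give group isomorphisms, natural in the smooth $S$-scheme $Y$:
$$\mathcal A(Y)=A(Y_K)=X(Y_K\otimes_KL)=\mathcal X(Y\times U).\tag{2}$$
Let $e:\mathcal A\times U\to\mathcal X$ correspond to the identity of $\mathcal A$. By naturality, (2) sends $g:Y\to\mathcal A$ to the map $(y,u)\mapsto e(g(y),u)$.

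**Step 2: $\mathcal X$ is a closed subgroup of $\mathcal A$.** The pull-back maps $\mathcal X(Y)\to\mathcal X(Y\times U)=\mathcal A(Y)$ define a homomorphism $i:\mathcal X\to\mathcal A$ with
$$e(i(x),u)=x.$$
So $i_U$ is a section of the separated morphism $(e,\mathrm{pr}_2):\mathcal A_U\to\mathcal X_U$, and is therefore a closed immersion. As $U\to S$ is an étale cover, $i$ is a closed immersion.

**Step 3: every $T_j$ is a fibre.** Apply (2) to the smooth scheme $P_j$. There is a map $\varphi:P_j\to\mathcal A$ with
$$e(\varphi(z),u)=z-s_j(u).$$
The two maps $\mathcal X\times P_j\to\mathcal A$ given by $\varphi(x+z)$ and by $i(x)+\varphi(z)$ both correspond under (2) to $x+(z-s_j(u))$. They are therefore equal, so $\varphi$ is $\mathcal X$-equivariant. The composite $T_j\to P_j\to\mathcal A$ is then $G$-equivariant, and (1) shows that $[T_j]$ is in the image of $\Delta$. ∎

The same proof works over any Dedekind ring, for any finite set of $G$-torsors.

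## 3. Torsion points

From now on $S=\operatorname{Spec}\mathcal O_K$. The next two lemmas are essentially known. Compare [Č, Appendix A] for the first, and [G, Lemme 2.7] and [CGJ, §3.1] for the second.

**Lemma 1.** *Let $G\subset\mathcal A$ be finite flat. The map $B(S)\to B(K)$ is injective. If the fibre over $b\in B(K)$ is $T_K$ for a $G$-torsor $T$ over $S$, then $b\in B(S)$ and $\Delta(b)=[T]$.*

*Proof.* The fibre over a section of $B$ is a flat closed subscheme of $\mathcal A$, so it is the closure of its generic fibre. This gives injectivity.

Put $P=T\times^G\mathcal A$. The inclusion $T_K\subset A$ extends $A$-equivariantly to $P_K\to A$, and then to $P\to\mathcal A$ by (a) and (c). The resulting map $T\to\mathcal A$ is generically $G$-equivariant. It is therefore $G$-equivariant, since $G\times T$ is flat and $\mathcal A$ is separated. Apply (1). ∎

Let $J/K$ be an abelian variety with dual $J^t$, and let $D\in J^t(K)$ have order $p$. Put $A=(J^t/\langle D\rangle)^t$. The dual isogeny $A\to J$ has kernel $\mu_p$. As a $\mu_p$-torsor over $J$, its associated line bundle is $D^{\pm1}$, the sign depending on conventions [Mu, §15].

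**Lemma 2.** *Suppose that at every prime above $p$, $J$ has good reduction and $D$ has non-zero reduction. Then $\mu_p\subset A$ extends to a closed immersion $\mu_p\to\mathcal A$.*

*Proof.* On a neighbourhood of the primes above $p$, the point $D$ generates a closed subgroup $\mathbb Z/p$ of an abelian scheme. Dual isogenies of abelian schemes have Cartier dual kernels [O, 19.1], so $\mu_p\subset\mathcal A$ there.

Over $S[1/p]$ the group $\mu_p$ is étale, so the inclusion extends by (a). There $\mathcal A[p]$ is étale and separated [BLR, 7.3/2]. The kernel is thus open and closed in $\mu_p$ and generically trivial, hence trivial. A monomorphism from a finite $S$-scheme to $\mathcal A$ is a closed immersion. The two extensions agree generically, so they glue. ∎

### Proof of Theorem B

Let $S'=\operatorname{Spec}\mathcal O_{K'}$. Lemma 2 over $K'$ gives a curve $X'$ isogenous to $E$ whose Néron model $\mathcal X'$ over $S'$ contains $\mu_p$. Put $A=\operatorname{Res}_{K'/K}X'$, which has dimension $[K':K]$. This is Gillibert's variety. Its Néron model is $\operatorname{Res}_{S'/S}\mathcal X'$ [BLR, 7.6/6]. So for every $S$-scheme $Y$,
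$$\mu_p(Y)\subset\mu_p(Y\times S')\subset\mathcal X'(Y\times S')=\mathcal A(Y).$$
Thus $\mu_p$ is a closed subgroup of $\mathcal A$.

Take a class $[\mathfrak a]$ and an element $a$ as in the hypothesis, and let $T$ be the torsor of $a$. It has a $K'$-point, which extends to $t\in T(S')$. The map $z\mapsto z-t$ from $T_{S'}$ to $\mu_p\subset\mathcal X'$ defines an equivariant map $T\to\mathcal A$ killed by $p$. By (1) it induces $b\in B(S)[p]$ with $\psi(b)=[\mathfrak a]$.

Finally, $B_K$ is isogenous to $\operatorname{Res}_{K'/K}E$. If $E(K')$ is finite, then so is $B(K)$, and so is $B(S)$ by Lemma 1. ∎

**Example.** Let $K=\mathbb Q(\sqrt{-47})$, $p=5$ and $a=(9+\sqrt{-47})/2$. Then $(a)$ is the fifth power of a non-principal prime above $2$. Take $K'=K(a^{1/5})$ and the curve $E:y^2+y=x^3-x^2$ of conductor $11$, with its point $(0,0)$ of order $5$.

The extension $K'/K$ is unramified outside $5$, so $A$ has good reduction outside $55$. Both $5$ and $11$ are inert in $K$, so inverting them does not change the class group. We obtain an abelian scheme of dimension $5$ over $\mathcal O_K[1/55]$ for which $\psi$ is non-zero on a point of order $5$.

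### Proof of Theorem C

The curves below belong to a classical family [DJZ, Example 5.3]. The use of torsion line bundles on curves to produce ideal classes follows [GL] and [CGJ].

Choose integral ideals $\mathfrak a_1,\dots,\mathfrak a_r$, prime to $p$, whose classes form a basis of $\operatorname{Pic}(S)[p]$. Write $\mathfrak a_j^p=(a_j)$, and let $C_j$ be the smooth projective curve with affine equation
$$y^2+(x+a_j)\,y=x^p .$$

**Reduction.** Completing the square gives $w^2=4x^p+(x+a_j)^2$. Modulo a prime above $p$, the right side has derivative $2(x+a_j)$, and its value at $-a_j$ is $-4a_j^p\neq0$. So it is squarefree. Hence $C_j$ has genus $g=(p-1)/2$, good reduction above $p$, and one point $\infty$ at infinity.

**The isogeny.** Put $O_j=(0,0)$ and $Q_j=(0,-a_j)$. Then
$$\operatorname{div}y=p(O_j-\infty),\qquad \operatorname{div}x=O_j+Q_j-2\infty .$$
So $D_j=[O_j-\infty]=-[Q_j-\infty]$ is killed by $p$. It has non-zero reduction above $p$, because distinct points on a curve of positive genus are not linearly equivalent.

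Let $J=\prod_j\operatorname{Jac}(C_j)$. Define $\iota_j:C_j\to J$ by $Q\mapsto[Q-\infty]$ in the $j$-th factor. The maps $\iota_j^*$ identify $J^t$ with $\prod_j\operatorname{Pic}^0(C_j)$. Lemma 2, applied to $D=(D_1,\dots,D_r)$, gives an isogeny $A\to J=B_K$ with $\mu_p\subset\mathcal A$ and $\dim A=rg$.

**The fibres.** Pull back the torsor $A\to J$ along $\iota_j$. The result has line bundle $D_j^{\pm1}$. By Kummer theory it is given, away from $O_j$ and $\infty$, by
$$z^p=c\,y^{\pm1}\qquad\text{for some }c\in K^\times .$$
The function $t=x^g/y$ is a uniformizer at $\infty$, and $yt^p=(x^p/y^2)^g$ takes the value $1$ there. So the fibre over $\infty$ has class $c$. This fibre is trivial, since $\iota_j(\infty)=0$. Hence $c\in K^{\times p}$.

The fibre over the $p$-torsion point $b_j=\iota_j(Q_j)$ therefore has class $y(Q_j)^{\pm1}=(-a_j)^{\pm1}$. This class lies in $H^1(S,\mu_p)$. By Lemma 1, $b_j\in B(S)[p]$ and $\psi(b_j)=[\mathfrak a_j]^{\pm1}$. ∎

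## 4. Why the application needed correcting

The proof of [G, Théorème 1.2] uses [G, Lemme 4.5]. That lemma claims that, for imaginary quadratic $K\ne\mathbb Q(\sqrt{-3})$, capitulation in $K'$ trivializes all $\mu_p$-torsors. But if $\mathfrak a^p=(a)$, capitulation of $\mathfrak a$ says only that $a$ is a *unit times* a $p$-th power in $K'$.

For a counterexample, take $K=\mathbb Q(\sqrt{-23})$, $p=3$ and $a=(3+\sqrt{-23})/2$. Then $(a)$ is the cube of a non-principal prime above $2$. All classes capitulate in the Hilbert class field $H$, which is a Galois cubic extension of $K$. If $a$ were a cube in $H$, then $H$ would contain all roots of the irreducible polynomial $x^3-a$. It would then contain $\zeta_3$, which has degree $2$ over $K$. This is impossible.

The first hypothesis of Theorem B supplies what that lemma was meant to prove. Some condition on reduction is also needed for the construction. If $E$ is supersingular at a prime above $p$, every homomorphism $\mu_{p,S'}\to\mathcal X'$ is zero, and hence so is every homomorphism $\mu_p\to\operatorname{Res}_{S'/S}\mathcal X'$.

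The next proposition shows that the printed statement cannot be proved by another argument for the same variety.

**Proposition 3.** *Let $E/\mathbb Q$ be an elliptic curve and $p$ an odd prime. Let $K$ be imaginary quadratic and ramified at a prime $\ell\neq p$ of good reduction for $E$. Let $H$ be its Hilbert class field. If $A$ is $K$-isogenous to $\operatorname{Res}_{H/K}E_H$ and $\mu_p\subset\mathcal A$, then $\Delta$ vanishes on the torsion of $B(S)$.*

This applies to both examples of [G]: Exemple 4.9 (conductor $14$, $p=3$, $\ell=23$) and Exemple 4.10 (conductor $11$, $p=5$, $\ell=47$).

*Proof.* It suffices to treat a point $b$ of $p$-power order. Represent $\Delta(b)$ by $a$, with $(a)=\mathfrak a^p$. Put $F=\mathbb Q(E[p^\infty])$, which contains $\zeta_p$, and $M=HF$. Over $H$ the variety $A$ is isogenous to a power of $E$, so $A[p^\infty]$ is rational over $M$. The fibre over $b$ lies in $A[p^\infty]$, so $a=\alpha^p$ with $\alpha\in M$.

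Since $F$ is unramified at $\ell$, an inertia group at $\ell$ contains an element $\tau\in\operatorname{Gal}(M/\mathbb Q)$ that is trivial on $F$ and non-trivial on $K$. In particular $\zeta_p\notin K$.

Let $\chi(\sigma)=\sigma(\alpha)/\alpha$ be the Kummer character of $\operatorname{Gal}(M/K(\zeta_p))$. We have $a\,\tau(a)=(N\mathfrak a)^p$, and $\tau$ fixes $\zeta_p$. Hence $\chi(\tau\sigma\tau^{-1})=\chi(\sigma)^{-1}$. So $\gamma=\sigma\tau\sigma^{-1}\tau^{-1}$ satisfies $\chi(\gamma)=\chi(\sigma)^2$.

Now $\gamma$ is trivial on $F$ and on $K$, and $H/K$ is abelian. So $\gamma$ is central in $\operatorname{Gal}(M/K)$. For every $\rho$ in this group,
$$\rho(\chi(\gamma))=\chi(\rho\gamma\rho^{-1})=\chi(\gamma).$$
Thus $\chi(\gamma)\in\mu_p(K)=1$. As $p$ is odd, $\chi=1$ and $\alpha\in K(\zeta_p)$. This field has degree prime to $p$ over $K$, so taking norms gives $a\in K^{\times p}$. ∎

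**What survives under the printed hypotheses.** Taking norms of ideals shows that hypotheses 2 and 3 force $p\mid[K':K]$. So $r(p-1)/2\le[K':K]$ holds automatically when $r\le2$. Whenever this inequality holds, multiply the variety of Theorem C by elliptic curves. The result has dimension exactly $[K':K]$, and $\psi$ maps its $p$-torsion points onto $\operatorname{Pic}(S)[p]$. Under hypotheses 1–4 alone, two claims remain unproved: that all of $B(S)$ can be made torsion, and that the dimension $[K':K]$ can be reached when the inequality fails.
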